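# A min–max formula for the supersonic critical velocity of a one-dimensional superflow past an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional mean-field quantum fluid flowing past an obstacle becomes stationary again above a supersonic critical velocity $v_s$. This velocity has been known analytically for point-like, piecewise constant and infinitely wide obstacles. We show that increasing trial densities bound it from both sides for any localised obstacle. When the obstacle supports a monotonic transonic flow, the bounds meet: $v_s$ obeys an exact min–max formula, and stationary supersonic flows exist if and only if $v\ge v_s$. We prove that this is so for all barriers with a convex downstream flank, whatever their height and width, and for smooth barriers that are narrow or wide enough. For a smooth barrier of large width $\sigma$, we expand $v_s$ to all orders in $\sigma^{-2}$. We also find the optimal velocity above which every single barrier or well of given amplitude admits a stationary flow.

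## Introduction

A quantum fluid passes an obstacle without friction if it is slow enough. Landau's criterion [1] places the limit at the sound velocity, but an obstacle of finite strength lowers it to a value $v_c$ fixed by a nonlinear problem. In the one-dimensional mean-field regime, $v_c$ has been calculated for narrow and wide obstacles [2,3]. Existence and nonexistence theorems for subsonic flows are also available for general repulsive obstacles [4,5].

Less is known about the supersonic separatrix $v_s$, above which the flow is stationary again. Leboeuf and Pavloff solved point-like and square obstacles [6,7], and the hydraulic limit of an infinitely wide barrier was studied in ref. [8]. Huynh, Hébert, Larré and Albert [9] obtained the narrow and wide limits for a general nonlinearity and connected them numerically. They noted that the method giving the finite-width correction to $v_c$ fails for $v_s$, and left the existence of such a correction open.

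A related line of work concerns stationary flows that are subsonic upstream and supersonic downstream. In condensates these are acoustic black holes [10], whose uniqueness is known for step-like potentials [11]. In the forced Korteweg–de Vries equation they are called hydraulic falls. Their velocity is known asymptotically in the narrow and wide limits [12], and numerically in between [13,14].

Here we determine $v_s$ without a narrow or wide limit. The difficulty is that perturbations of a supersonic flow oscillate in space, so the usual maximum principle does not apply. We show that a comparison principle holds nevertheless, provided the reference density is increasing. The proof combines two known devices, division by a reference profile [15] and a monotonic energy of Sonin–Pólya type [16]. The resulting formula resembles those of Barta for eigenvalues [17] and of Hadeler and Rothe for front speeds [18]. To our knowledge, neither the principle nor the formula has been given for this problem.

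After presenting the model, we derive bounds for an arbitrary obstacle. We then identify barriers for which they are exact, treat the wide limit, and finally optimise over shapes at fixed amplitude. Technical steps are proved in the Supplementary Material (Supp. Mat.).

## Theoretical model

The fluid moves towards negative $x$ and obeys

$$i\partial_t\psi=\left[-\tfrac12\partial_{xx}+U(x)+g(|\psi|^2)\right]\psi. \tag{1}$$

As in ref. [9], the downstream density, sound velocity and healing length are set to one, so $g'(1)=1$. The downstream velocity is $v>1$. A stationary density $n=A^2$ satisfies

$$A''=2A\,[U-B(n)],\qquad B(n)=\frac{v^2}{2}\Big(1-\frac1{n^2}\Big)+g(1)-g(n), \tag{2}$$

with the radiation condition $(A,A')\to(1,0)$ as $x\to-\infty$.

The obstacle $U$ is bounded and piecewise smooth, vanishes at infinity, and satisfies $\int(1+|x|)|U|\,dx<\infty$. The function $g$ is smooth, and $n^2g'(n)$ is positive and nondecreasing. This includes the cubic case $g(n)=n$, all power laws, and the saturable nonlinearity of ref. [9].

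The function $h(n)=n^3g'(n)$ then has $h'>0$ and $h(n)\ge n$ for $n\ge1$. Since

$$B'(n)=\frac{v^2-h(n)}{n^3}, \tag{3}$$

$B$ increases through $B(1)=0$ to a maximum $B_{\max}$ at the sonic density $n_c$, given by $h(n_c)=v^2$. It then decreases. We call its second zero $n_{\max}$, and set $n_{\max}=\infty$ if there is none.

Following ref. [6], we view eq. (2) as the motion of a fictitious particle in the time $x$, with energy

$$E=\tfrac12A'^2+w(n),\qquad w(n)=\int_1^nB,\qquad E'=Un'. \tag{4}$$

For each $v$ the radiation condition selects exactly one trajectory, which cannot reach $n=0$ while it is bounded above (Supp. Mat. A). A *stationary flow* exists when this trajectory is bounded on the whole line.

A *fall* is a stationary flow whose density is nondecreasing and nonconstant. Its upstream limit must be a zero of $B$, so it connects the supersonic state $n=1$ to the subsonic state $n=n_{\max}$.

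## Arbitrary obstacle

Let $m(x)>0$ be a $C^1$, piecewise smooth reference density. Its failure to solve eq. (2) is measured by

$$D=m^2\Big[U-B(m)-\frac{(\sqrt m)''}{2\sqrt m}\Big]=\frac{R_m-v^2(m^2-1)}{2}, \tag{5}$$

where

$$R_m=2m^2[U+g(m)-g(1)]-\tfrac12mm''+\tfrac14m'^2$$

does not depend on $v$. Write $n=mr$ and $r=\rho^2$. Equation (2) becomes

$$m(m\rho')'=2\rho\,\big\{D-m^2[B(mr)-B(m)]\big\}. \tag{6}$$

The corresponding potential is, by eq. (3),

$$\Phi(m,r)=m^2\!\int_1^r\![B(mt)-B(m)]\,dt=\int_1^r(r-t)\,\frac{v^2-h(mt)}{t^3}\,dt. \tag{7}$$

Because $h'>0$, we have $\partial_m\Phi\le0$ for every $r>0$. The relative energy

$$\mathcal E=\tfrac12(m\rho')^2+\Phi(m,r)-D\,(r-1)$$

obeys

$$d\mathcal E=m'\,\partial_m\Phi\,dx-(r-1)\,dD, \tag{8}$$

where $dD$ includes any jumps of $D$.

**Comparison principle.** *Let $s=\pm1$. On an interval $(x_0,x_1)$, let $m$ be nondecreasing and let $sD$ be nonnegative and nondecreasing. Assume one of the following:*

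- *$x_0$ is finite, and $s(n-m)\ge0$ and $\mathcal E\le0$ at $x_0$;*
- *$x_0=-\infty$, and both $n$ and $m$ satisfy the radiation condition.*

*Then $s(n-m)\ge0$ and $\mathcal E\le0$ throughout the interval, as long as $n$ exists.*

To prove it, first take $x_0$ finite and $sD\ge\eta>0$. Let $x_*$ be the last point up to which $s(r-1)\ge0$. By eq. (8), $\mathcal E\le0$ up to $x_*$. If $x_*$ is an interior point or equals $x_0$, then $r(x_*)=1$. There $\mathcal E=\frac12(m\rho')^2$, which forces $\rho'(x_*)=0$. Equation (6) then gives $s(m\rho')'>0$ just after $x_*$. Hence $s(r-1)>0$ just after $x_*$, a contradiction.

If only $sD\ge0$, replace $U$ by $U+s\eta/m^2$. This adds $s\eta$ to $D$ and does not raise $\mathcal E(x_0)$, and we let $\eta\to0$. For $x_0=-\infty$, apply the result to the trajectory that has the same value and slope as $m$ at a finite point, and send that point to $-\infty$ (Supp. Mat. A). This completes the proof.

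By eq. (5), a change of $v$ changes $D$ by a multiple of $m^2-1$, which is monotonic whenever $m$ is. The principle therefore compares different velocities without any assumption on the shape of $U$. Call $m$ a *trial density* if it is nondecreasing from $m(-\infty)=1$ to a finite limit $N>1$.

**Result 1.** *Let $m$ be a trial density for any obstacle.*

*(a) If $R_m-\lambda m^2$ is nonincreasing, a stationary flow exists for every $v>1$ with $v^2\ge\lambda$, and it satisfies $n\le m$.*

*(b) If $R_m-\lambda m^2$ is nondecreasing, no stationary flow exists for $1<v^2<\lambda$.*

In both cases $D$ is monotonic, so $(\sqrt m)''$ has limits at $\pm\infty$. These vanish because $m$ is bounded. Hence $m'(-\infty)=0$, $D(-\infty)=0$ and $D(+\infty)=-N^2B(N)$.

In case (a), the principle with $s=-1$ gives $n\le m$. In case (b), it gives $n\ge m$ with $s=+1$. Moreover $2D(+\infty)\ge(\lambda-v^2)(N^2-1)>0$, so $B(N)<0$ and $N>n_{\max}$. Then $A''$ exceeds a positive constant at large $x$, and the trajectory is unbounded. This proves Result 1.

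When $U$ and $m$ are smooth and $m'>0$, the best values of $\lambda$ in (a) and (b) are the supremum and the infimum of

$$\Lambda_m(x)=\frac{R_m'}{(m^2)'}=2[U+g(m)-g(1)]+mg'(m)+\frac{4mU'-m'''}{4m'}. \tag{9}$$

In general, $\sup\Lambda_m$ and $\inf\Lambda_m$ will denote these best values. The whole separatrix, including any lobes, lies in the range $\inf\Lambda_m\le v^2\le\sup\Lambda_m$.

Suppose now that a fall exists at some velocity $v_s$. Taken as the trial density, it gives $R_m=v_s^2(m^2-1)$, so (a) and (b) both hold with $\lambda=v_s^2$. Every other trial density must be consistent with this threshold, and we obtain our central result.

**Result 2.** *If an obstacle supports a fall at a velocity $v_s>1$, then a stationary supersonic flow exists if and only if $v\ge v_s$. The fall is unique, and*

$$v_s^2=\max_m\ \inf_x\Lambda_m(x)=\min_m\ \sup_x\Lambda_m(x). \tag{10}$$

This yields smooth obstacles of any width whose separatrix is known in closed form. One prescribes an increasing density and reads $U$ from eq. (2). That inverse construction is standard (see, e.g., ref. [19]), but Result 2 now settles all other velocities as well.

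For $g(n)=n$, take $m=1+(N-1)/(1+e^{-x/\sigma})$. This gives

$$U=\frac{(m-1)(N-m)}{m^2}\left[m+\frac N{N+1}+\frac{N+(N+1)m-3m^2}{8\sigma^2(N-1)^2}\right],\qquad v_s^2=\frac{2N^2}{N+1}, \tag{11}$$

for all $N>1$ and $\sigma>0$. This obstacle is repulsive everywhere when $4\sigma^2(N-1)(N+2)\ge N+1$.

## Repulsive obstacle of arbitrary width

We next show that prescribed barriers do support a fall. A *single barrier* is a nonzero $U\ge0$ that is nondecreasing for $x<0$ and nonincreasing for $x>0$. We denote its height by $U_0$.

We call it *smooth* if $U=U_0f(x/\sigma)$, where $f(0)=1$, $f''(0)<0$, and $f$ is infinitely differentiable with integrable derivatives. We also require that, for some $X_1<0$, $f$ be convex on $(-\infty,X_1]$ and $f'>0$ on $[X_1,0)$. The Gaussian and $\operatorname{sech}^2$ profiles are examples.

**Result 3.** *A fall exists, so that Result 2 applies, for:*

*(i) every single barrier that is convex on $x<0$, whatever its height and width;*

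*(ii) every smooth barrier, at fixed $U_0$ and $f$, when $\sigma$ is small enough.*

A jump at $x=0$ is allowed in (i), and the upstream flank need only be monotonic. Square, triangular, trapezoidal and exponential barriers are all covered, after a shift of origin.

The proof is a shooting argument in $v$. Let $\mathcal T$ be the set of velocities for which the particle turns back, meaning that $n'<0$ somewhere. Let $\mathcal X$ be the set for which it escapes, meaning that $n>n_{\max}$ somewhere. We use two facts, proved in Supp. Mat. B and C.

- If $U$ is convex on $(-\infty,x_c)$, then $n'\ge0$ there for every $v>1$.
- For a single barrier, suppose that $n'\ge0$ on $x\le0$ for all $v\in[v_1,v_2]$. If $v_1\in\mathcal X$ and $v_2\in\mathcal T$, there is a fall at a velocity in between.

In case (i), $n'\ge0$ on $x\le0$ for all $v$. Choose an interval $[b,b+\ell]$ with $b\le0$ on which $U\ge u>0$. As $v\to1$, we have $B_{\max}\to0$ and $n_{\max}\to1$. For $v$ near 1, therefore, $A''\ge uA$ on this interval, and $A$ reaches $1+u\ell^2/2>\sqrt{n_{\max}}$. Thus $v\in\mathcal X$.

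For large $v$, we have $w(2)>U_0$ and $n_{\max}>2$. A nondecreasing density obeys $w(n)\le E\le U_0(n-1)$ by eq. (4), so it stays below 2. It would then converge to a zero of $B$ in $(1,2]$, and there is none. Thus $v\in\mathcal T$, which proves (i).

In case (ii), fix $v_2>1$ such that $n_{\max}<\infty$ and $B_{\max}\le U_0f(X_1)$. For $v\le v_2$, convexity gives $n'\ge0$ up to $\sigma X_1$. From there to the origin $A''\ge0$, so $n'\ge0$ persists. Velocities near 1 belong to $\mathcal X$ as before.

If $v_2\notin\mathcal T$, the density reaches or tends to $n_{\max}$. On the way, eq. (4) gives $(\sqrt{2E})'\le2U\sqrt{n_{\max}}$, and hence

$$w(n_{\max})\le2n_{\max}\Big(\int U\,dx\Big)^2.$$

This is false for small $\sigma$, which proves (ii).

Some condition on the shape is necessary. For a single barrier made of two steps, stationary and nonstationary velocities can alternate (Supp. Mat. E).

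## Wide repulsive obstacle

Consider a smooth barrier and set $X=x/\sigma$. The hydraulic velocity $v_h$ [8,9] is defined by $B_{\max}=U_0$. In this section $B$ and $n_c$ are taken at $v=v_h$. We assume $n_{\max}(v_h)<\infty$, which is automatic when $g$ is unbounded.

Let $m_0(X)$ solve $B(m_0)=U_0f(X)$, with $m_0<n_c$ for $X<0$ and $m_0>n_c$ for $X>0$. Since $B$ and $f$ both have nondegenerate maxima, $m_0$ is smooth and $m_0'(0)>0$.

If $f'$ vanishes only at the origin, the trial density $m_0(x/\sigma)$ gives $\Lambda_m=v_h^2-m_0'''/(4\sigma^2m_0')$. The separatrix therefore satisfies, at every width,

$$-\frac1{4\sigma^2}\sup_X\frac{m_0'''}{m_0'}\ \le\ v_s^2-v_h^2\ \le\ -\frac1{4\sigma^2}\inf_X\frac{m_0'''}{m_0'}. \tag{12}$$

In the tails, $m_0'''/m_0'-f'''/f'$ tends to zero. Both bounds are thus finite for the $\operatorname{sech}^2$ barrier, and the upper one is finite for the Gaussian.

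To go further, insert $n=\sum_j\sigma^{-2j}m_j(X)$ and $v^2=v_h^2+\sum_{j\ge1}\lambda_j\sigma^{-2j}$ into eq. (2). At order $j\ge1$,

$$B'(m_0)\,m_j+\frac{\lambda_j}{2}\big(1-m_0^{-2}\big)=S_j,\qquad S_1=\frac{m_0'^2-2m_0m_0''}{8m_0^2}, \tag{13}$$

where $S_j$ is smooth and depends only on lower orders. The coefficient $B'(m_0)$ has a single zero, which is simple and lies at $X=0$. Exactly one value of $\lambda_j$ therefore makes $m_j$ smooth. Supp. Mat. D proves that this formal series describes the true threshold.

**Result 4.** *For $\sigma$ large enough, the barrier supports a fall, so Result 2 applies. For every $J$,*

$$v_s^2=v_h^2+\sum_{j=1}^{J}\frac{\lambda_j}{\sigma^{2j}}+O(\sigma^{-2J-2}). \tag{14}$$

To evaluate $\lambda_1$, expand $B(m_0)=U_0f$ to third order at $X=0$. From eq. (3), $B''=-h'/n_c^3$ and $B'''=6h'/n_c^4-h''/n_c^3$ at $n_c$. With $a=m_0'(0)$, we find

$$a^2=\frac{U_0|f''(0)|\,n_c^3}{h'(n_c)},\qquad m_0''(0)=\frac{a^2}{3}\Big(\frac6{n_c}-\frac{h''}{h'}\Big)-\frac{a\,f'''(0)}{3|f''(0)|}.$$

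Equation (13) at $X=0$ then gives

$$\lambda_1=\frac1{12(n_c^2-1)}\left[a^2\Big(\frac{2n_ch''(n_c)}{h'(n_c)}-9\Big)+2n_ca\,\frac{f'''(0)}{|f''(0)|}\right]. \tag{15}$$

For $g(n)=n$ and an even barrier, this reduces to

$$v_s^2=n_c^3-\frac{5\,U_0|f''(0)|\,n_c}{36\,(n_c^2-1)\,\sigma^2}+O(\sigma^{-4}),\qquad (n_c-1)^2(n_c+2)=2U_0. \tag{16}$$

The correction sought in ref. [9] thus exists, and in this case it lowers the threshold. It is of order $\sigma^{-2}$, whereas the correction to $v_c$ is of order $\sigma^{-4/3}$ [2,3].

For the barrier $U=\frac12e^{-x^2/\sigma^2}$ studied numerically in ref. [9], $n_c=2\cos(2\pi/9)$ and $v_s\simeq1.896-0.042/\sigma^2$. The small coefficient is consistent with the very weak width dependence reported there.

## Obstacle of given amplitude

The comparison principle also gives a criterion that does not depend on the shape or the width. A *single well* is the opposite of a single barrier, and has $U_0<0$. Because $w$ is strictly convex on $(0,1]$ and diverges at zero, the equation $w(n_-)=|U_0|(1-n_-)$ has one root $n_-<1$.

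**Result 5.** *A stationary flow exists past every single barrier or well of amplitude $U_0$ if*

$$U_0<\sup_{n>1}\frac{w(n)}{n-1}\quad\text{(barrier)},\qquad w(n_-)<\sup_{n>1}w(n)\quad\text{(well)}. \tag{17}$$

*If $n_{\max}<\infty$ and the inequality is strictly reversed, some square obstacle of that amplitude has no stationary flow.*

For $g(n)=n$, the first condition is $v>1+\sqrt{2U_0}$. The second is the envelope of the square-well resonances found in ref. [6]. What is new is that no other shape can exceed these envelopes. In particular, the lobes of the Gaussian well computed in ref. [9] lie below the square-well envelope at every width.

The proof uses constant reference densities, for which

$$D=m^2[U-B(m)],\qquad \mathcal E=m\,[E-w(m)-U(n-m)]. \tag{18}$$

For a barrier, the principle with $m=1$ and $s=+1$ gives $n\ge1$ and $E\le U_0(n-1)$ on $x\le0$. Let $M>1$ be the first point where $w(n)-U_0(n-1)$ reaches a given small positive value. Then $B(M)\ge U_0$, and $n<M$ on $x\le0$. For $m=M$, we have $\mathcal E(0^+)\le M[U_0(M-1)-w(M)]<0$. The principle with $s=-1$ then gives $n\le M$ on $x>0$.

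For a well, $m=1$ and $s=-1$ give $n\le1$ and $E\le|U_0|(1-n)$ on $x\le0$. Hence $n\ge n_-$ there. Convexity gives $B(n_-)\le U_0$, and $\mathcal E(0^+)\le0$ for $m=n_-$. The principle with $s=+1$ then yields $n\ge n_-$ and $E\le w(n_-)$ on $x>0$. Under condition (17), the particle is trapped.

Suppose finally that the inequality is reversed. On a square barrier, $\frac12A'^2=U_0(n-1)-w(n)>0$ for all $n>1$, so the particle passes $n_{\max}$ and escapes if the barrier is wide enough. A square well whose width is half an oscillation period releases the particle with $E=w(n_-)>w(n_{\max})$, and it escapes as well.

## Conclusion

We have bounded the supersonic separatrix of an arbitrary localised obstacle by means of increasing trial densities. Whenever a monotonic transonic flow exists, its velocity is the exact and only threshold, given by eq. (10). This holds at all widths for barriers with a convex downstream flank and for the family (11). It also holds for narrow and wide smooth barriers, and in the wide case we obtained the full expansion beyond the hydraulic approximation.

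Two questions are not settled here. For a Gaussian barrier of intermediate width we have bounds, but no proof that the threshold is unique. In addition, like the separatrix of refs. [6,9], our results concern the existence of stationary flows and not their dynamical stability.

## Supplementary Material

### A. The downstream boundary condition

Near $(A,A')=(1,0)$, the energy $E$ is comparable to $(A-1)^2+A'^2$, and eq. (4) gives $|(\sqrt E)'|\le C|U|$. A trajectory started far downstream with small energy $E_0$ therefore obeys

$$|A-1|+|A'|\le C\Big(\sqrt{E_0}+\int_{-\infty}^x|U|\Big)$$

as long as the right-hand side is small. Send the starting point to $-\infty$ and $E_0$ to zero. The Arzelà–Ascoli theorem yields a solution satisfying the radiation condition.

Every such solution obeys the bound with $E_0=0$, whose right-hand side is integrable at $-\infty$. The difference $z$ of two of them thus solves $z''+4(v^2-1)z=q(x)z$, with $q$ integrable at $-\infty$ and $z,z'\to0$. Gronwall's inequality gives $z=0$.

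Uniqueness and compactness show that the approximating trajectories converge, with their slopes, on compact subsets of the interval of existence. The same argument gives continuity in $v$ and under $L^1$ approximation of $U$.

While $A$ is bounded above, eq. (4) bounds $E$. For $n\le1$, eq. (3) gives $w\ge\frac12(v^2-1)(n+n^{-1}-2)$, so $n$ stays away from zero.

### B. Monotonicity on a convex flank

Let $U$ be convex on $(-\infty,x_c)$. It is then nondecreasing there. By one-sided mollification and the addition of $\eta e^x$, we may assume that $U$ is smooth with $U'>0$. Start the particle far downstream, at rest at the root of $B(n)=U$ close to 1. By part A, it suffices to show that $y=n'\ge0$ for this trajectory.

Differentiating $R_n=v^2(n^2-1)$ gives the known third-order equation for the density (see, e.g., ref. [20]),

$$y''+Ky=4nU',\qquad K=4[v^2-2U-2g(n)+2g(1)-ng'(n)].$$

Set $F=\frac12y'^2+\frac12Ky^2-4nU'y$. Initially $y=y'=F=0$. While $y\ge0$, we have $K'=-8U'-4h'(n)y/n^2\le0$, and so

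$$F'=\tfrac12K'y^2-4(yU'+nU'')\,y\le0.$$

At a zero of $y$, the inequality $F\le0$ forces $y'=0$. Then $y''=4nU'>0$, so $y$ cannot become negative.

### C. The shooting argument

The sets $\mathcal T$ and $\mathcal X$ are open, by continuity in $v$. We show that they are disjoint within $[v_1,v_2]$.

For $v\in\mathcal T$, let $x_*=\inf\{x:n'(x)<0\}\ge0$ and $M=n(x_*)$. Then $n'(x_*)=0$. Also $U(x_*^+)\le B(M)$, since otherwise $n'$ would be positive just after $x_*$. The comparison principle with $m=M$ and $s=-1$ gives $n\le M$ for $x\ge x_*$. Since $M\ge1$ and $B(M)\ge0$, we have $M\le n_{\max}$. Thus $v\notin\mathcal X$.

By connectedness, some $v\in(v_1,v_2)$ belongs to neither set. Its density is nondecreasing, at most $n_{\max}$, and nonconstant because $U\ne0$. If $n_{\max}<\infty$, it is a fall.

It remains to exclude $n_{\max}=\infty$. In that case $B>0$ on $(1,\infty)$, so $A''\le2UA$. As $\int(1+|x|)U<\infty$, Gronwall's inequality gives $A\le C(1+|x|)$ and $\int UA<\infty$. Since $A'\ge0$, eq. (2) then implies $\int AB(n)\,dx<\infty$.

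On the other hand, $h(n)\ge n$ and eq. (3) give $B(n)\ge n^{-1}-v^2/(2n^2)$. Together with the positivity of $B$, this yields $AB(n)\ge c/A\ge c'/x$ at large $x$. The integral diverges, a contradiction.

### D. Proof of the wide-barrier expansion

Set $\epsilon=1/\sigma$ and fix $J\ge4$. The positive constants $c,C$ do not depend on $\epsilon$, and $n_c$ is the sonic density at $v_h$. Primes now denote derivatives in $x$. Choose $X_2>0$ so small that $dm_0/dX>0$ on $[X_1,X_2]$.

Let $m$ and $\lambda$ be the series for $n$ and $v^2$ truncated at order $\epsilon^{2J}$. Then $m'\ge c\epsilon$ on $[X_1,X_2]$. On $X\le X_1$, the functions $m_0-1$ and $m_j$ are smooth expressions in $f$ and its derivatives that vanish with them. They are therefore bounded and integrable, as are their derivatives. At $v^2=\lambda$, it follows that $D$ and $dD/dX$ are $O(\epsilon^{2J+2})$ on $X\le X_2$, both uniformly and in $L^1(dX)$.

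We consider the window $|v^2-\lambda|\le\delta$, with $\delta=\epsilon^{2J-2}$. Put $\theta=|v^2-\lambda|+\epsilon^{2J+2}\le2\epsilon^6$. By eq. (5), $|D|\le C\theta$ and $\int|D|\,dx\le C\theta/\epsilon$ on $X\le X_2$.

*Step 1: the density increases up to the top.* Let $\mathcal E_0=\frac12(m\rho')^2+\Phi$. It vanishes at $-\infty$ and satisfies

$$\mathcal E_0'=m'\partial_m\Phi+Dr'.$$

We estimate it as long as $|r-1|\le\epsilon^2$.

For $X\le X_1$, we have $v^2-h(mt)\ge c$ in eq. (7). Hence $\mathcal E_0\ge c[r'^2+(r-1)^2]$ and $|\partial_m\Phi|\le C\mathcal E_0$. Since $\int|m'|\,dx\le C$, Gronwall's inequality gives $\sqrt{\mathcal E_0}\le C\theta/\epsilon$.

For $X_1\le X\le0$, we have $m'\partial_m\Phi\le0$ and $v^2-h(mt)\ge-C\epsilon^2$. With $C_1$ large,

$$Z=\mathcal E_0+C_1\epsilon^2(r-1)^2\ge c\,[r'^2+\epsilon^2(r-1)^2],\qquad Z'\le C|D|\sqrt Z+C\epsilon Z.$$

This region has length $O(1/\epsilon)$, so $\sqrt Z\le C\theta/\epsilon$. Altogether, on $X\le0$,

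$$|n-m|\le C\theta/\epsilon^2,\qquad |n'-m'|\le C\theta/\epsilon. \tag{19}$$

The first bound is $O(\epsilon^4)$, so the condition $|r-1|\le\epsilon^2$ never fails. The second gives $n'>0$ on $[X_1,0]$, and part B gives $n'\ge0$ on $X\le X_1$. Thus $n'\ge0$ on $x\le0$ throughout the window.

*Step 2: a monotonic reference density.* Let $\bar n$ be the exact trajectory at $v^2=\lambda$. By eq. (19), $\bar n-m$ and its first derivative are $O(\epsilon^{2J})$ on $[X_1,0]$. The same holds for the second and third derivatives, by eq. (2) and the bounds on $D$.

Define $\tilde m=m+\chi(X)(\bar n-m)$, where $\chi$ is smooth, equals 1 for $X\le X_1$, and vanishes for $X\ge X_1/2$. Then $\tilde m$ is nondecreasing on $X\le X_2$, and $\tilde m'\ge c\epsilon$ on $[X_1,X_2]$. The function $R_{\tilde m}-\lambda(\tilde m^2-1)$ vanishes for $X\le X_1$. On $[X_1,X_2]$, it and its derivative are $O(\epsilon^{2J})$.

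Take $v^2=\lambda-s\delta$ with $s=\pm1$, and let $D$ now refer to $\tilde m$. Since $\delta\epsilon\gg\epsilon^{2J}$, eq. (5) shows that $sD$ is nonnegative and nondecreasing on $X\le X_2$, and that $sD\ge c\delta$ on $[0,X_2]$. The comparison principle gives $s(n-\tilde m)\ge0$ on $X\le X_2$.

*Step 3: the ends of the window.* On the interval $I=[X_2/2,X_2]$, we have $\tilde m=m\ge n_c+c$.

For $s=+1$, suppose that $v\notin\mathcal X$. Then $m\le n\le n_{\max}$ on $I$. For $s=-1$, suppose that $v\notin\mathcal T$. Then $n_c-C\epsilon^2\le n(0)\le n\le m$ on $I$.

At $v=v_h$, the quotient $[B(m)-B(n)]/(n-m)$ is continuous and positive for $m>n_c$ and $n\ge n_c$. By compactness, it is at least $c$ on $I$ in both cases. With $d\tau=dx/m$ and $z=\delta+s(\rho-1)\ge\delta$, eq. (6) gives

$$\frac{d^2z}{d\tau^2}\ge cz.$$

Starting from the middle of $I$, in a direction in which $z$ does not initially decrease, we find $z\ge\delta\cosh(c\sigma)$ at one end. Since $\delta$ is a power of $1/\sigma$, this contradicts the boundedness of $\rho$ for large $\sigma$.

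Hence $\sqrt{\lambda-\delta}\in\mathcal X$ and $\sqrt{\lambda+\delta}\in\mathcal T$. Part C provides a fall with $|v_s^2-\lambda|<\epsilon^{2J-2}$. By Result 2, $v_s$ does not depend on $J$. As $J$ is arbitrary, eq. (14) follows.

### E. A single barrier with several thresholds

Take $g(n)=n$, for which $w(n)/(n-1)$ has its maximum $(v-1)^2/2$ at $n=v<n_{\max}$. Let $U=U_1$ on $(-L,0)$, $U=U_2$ on $(0,\ell)$, and $U=0$ elsewhere.

Fix $v_0>1$ and a small $U_1>0$. On the first step the particle oscillates between 1 and some $n_+\in(1,v)$. Its half-period $T(v)$ is $C^1$-close to $\pi/(2\sqrt{v^2-1})$, so $T'(v_0)\ne0$. Choose $U_2$ slightly above $(v_0-1)^2/2$, then $\ell$ large, and keep $v$ close to $v_0$.

If $L/T$ is an even integer, the particle reaches the second step at rest at $n=1$. It then escapes, as for the square barrier of Result 5.

If $L/T$ is odd, it crosses the second step with

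$$E-U_2(n-1)=-(U_2-U_1)(n_+-1).$$

The right-hand side is negative and bounded away from zero, whereas $w(v)-U_2(v-1)$ is arbitrarily close to zero. The particle therefore stays below $n=v$. It leaves with $E<w(v)<w(n_{\max})$ and is trapped. For large $L$, the two cases alternate arbitrarily many times as $v$ varies.
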